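\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Heat kernel estimates]
{A short proof of the sharp heat kernel estimates in the Fourier-Bessel setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp two-sided bounds for the Fourier-Bessel heat kernel,
for every order $\nu>-1$ and with the exact constant in the exponential factor.
The kernel is compared with the explicit Bessel heat kernel of the half-line
by means of the minimum principle and one image source, placed at the point inverse to the pole.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\nu>-1$ and write $\lambda_{1,\nu}<\lambda_{2,\nu}<\ldots$ for the positive zeros of the
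Bessel function $J_\nu$. This note is concerned with the Fourier-Bessel heat kernel
\begin{equation} \label{series}
G_t^{\nu}(x,y) = 2(xy)^{-\nu} \sum_{n=1}^{\infty} \exp\big(-t\lambda_{n,\nu}^2\big)
 \frac{J_{\nu}(\lambda_{n,\nu}x)J_{\nu}(\lambda_{n,\nu}y)}{|J_{\nu+1}(\lambda_{n,\nu})|^2},
\end{equation}
that is, the heat kernel of the operator $L=-\frac{d^2}{dx^2}-\frac{2\nu+1}{x}\frac{d}{dx}$
on $(0,1)$ with the Dirichlet condition at $1$. We give a new proof of the following result,
in which $X\simeq Y$ means that $C^{-1}Y\le X\le CY$.

\begin{bigthm} \label{thm:main}
Let $\nu>-1$ and $T>0$. With constants depending only on $\nu$ and $T$, for all $x,y\in[0,1]$ one has
\begin{align}
G_t^{\nu}(x,y) &\simeq \big[t+xy\big]^{-\nu-1/2}\,\frac{(1-x)(1-y)}{t+(1-x)(1-y)}\,
 \frac{1}{\sqrt t}\exp\bigg(-\frac{(x-y)^2}{4t}\bigg), && 0<t\le T, \label{short}\\
G_t^{\nu}(x,y) &\simeq \exp\big(-t\lambda_{1,\nu}^2\big)\,(1-x)(1-y), && t\ge T. \label{long}
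\end{align}
\end{bigthm}

With unspecified constants $c_1$ and $c_2$ in place of $1/4$ in the lower and upper bounds,
Theorem~\ref{thm:main} is due to Nowak and Roncal \cite{NR2}, who had earlier treated half-integer
orders and large times in \cite{NR1}. They deduce the short time bounds from the Jacobi heat kernel
estimates of \cite{CKP,NS}, and the main difficulty lies in those estimates.
The constant $1/4$ was obtained by Ma{\l}ecki, Serafin and \.Z\'orawik \cite{MSZ}.
It also follows from \cite{NR2} and the later Jacobi bounds of Nowak, Sj\"ogren and Szarek
\cite{NSS1,NSS2}, see \cite{LN}.

The proof closest to ours is that of \cite{MSZ}. Like ours, it studies the difference between the
Bessel heat kernel $W_t(x,y)$ of the half-line and $G_t^\nu(x,y)$, and it uses the semigroup property to
pass between regions. It treats three regions for the lower bound and three for the upper bound, and in one
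of the latter it imitates the reflection principle with the mirror point $2-y$.
It relies on the strong Markov property, the absolute continuity relations between Bessel processes,
sharp estimates for Brownian motion killed on leaving an interval, and the large time bounds of \cite{NR1}.

We need none of these four tools, and no Jacobi expansions. Our starting point is the identity
\begin{equation} \label{key}
W_t(xy,1)=W_t(x,y)\exp\bigg(-\frac{(1-x^2)(1-y^2)}{4t}\bigg),
\end{equation}
which holds because the Bessel function in $W_t(x,y)$ depends on $x$ and $y$ only through their product.
It suggests that $G_t^\nu(x,y)$ is close to $W_t(x,y)-W_t(xy,1)$. After a linear change of time,
$W_t(xy,1)$ becomes an exact solution of the heat equation, with a source at $1/y$.
Starting this source at two different moments gives a lower and an upper bound for $G_t^\nu(x,y)$.
For small $t$ these bounds match unless both $x$ and $y$ are within $\mathcal{O}(\sqrt t)$ of the
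endpoint $1$, and there one application of the semigroup property suffices.

The general principles involved are classical. The image at the inverse point is Kelvin's device from
electrostatics. Sharp heat kernel bounds were derived from explicit comparison functions by Davies and
Mandouvalos \cite{DM} on hyperbolic spaces, and recently by Plewa \cite{P} in the non-compact
Jacobi setting. We prove the minimum principle by Stampacchia's truncation method, and we reach large times
by the usual ground state argument, cf.\ \cite{DS}.

\section{Fourier-Bessel and Bessel settings} \label{sec:prel}

From now on we drop $\nu$ from the notation for the kernel and the zeros. We write $X\lesssim Y$ for
$X\le CY$, and $X\wedge Y$ for the minimum. Until the last paragraph of the proof, all constants depend
only on $\nu$. Let $d\mu(x)=x^{2\nu+1}dx$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the
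real space $L^2((0,1),d\mu)$. Since $Lf=-x^{-2\nu-1}(x^{2\nu+1}f')'$, integration by parts gives
\begin{equation} \label{parts}
\langle Lf,g\rangle=\langle f',g'\rangle
\end{equation}
whenever $f$ is smooth and even, $g$ is Lipschitz and $g(1)=0$. There is no boundary term at $0$, because
$x^{2\nu+1}f'(x)=\mathcal{O}(x^{2\nu+2})$. By a \emph{solution} we mean a smooth function
$u(x,s)$ on $\mathbb{R}\times(0,\infty)$ which is even in $x$ and satisfies $\partial_s u+Lu=0$ for $0<x<1$.

The functions
$$
\phi_n(x)=\frac{\sqrt2}{|J_{\nu+1}(\lambda_n)|}\,x^{-\nu}J_\nu(\lambda_n x), \qquad n\ge1,
$$
form an orthonormal basis of $L^2((0,1),d\mu)$, see \cite[Chapter XVIII]{Wat} and \cite{H}.
They are even and entire, $L\phi_n=\lambda_n^2\phi_n$ and $\phi_n(1)=0$.
As $\lambda_1$ is the first positive zero of $J_\nu$ and is simple,
\begin{equation} \label{ground}
\phi_1(x)\simeq 1-x, \qquad x\in[0,1].
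\end{equation}
The series \eqref{series} reads $G_t(x,y)=\sum_n e^{-t\lambda_n^2}\phi_n(x)\phi_n(y)$.
By the standard relations $\lambda_n\simeq n$, $|J_{\nu+1}(\lambda_n)|\simeq n^{-1/2}$ and
$|z^{-\nu}J_\nu(z)|\lesssim e^{|z|}$, it converges locally uniformly for complex $x,y$ and
$\operatorname{Re}t>0$. Hence $G_s(x,y)$ is a solution for each $y$, and
\begin{equation} \label{semi}
G_{t+s}(x,y)=\int_0^1 G_t(x,z)G_s(z,y)\,d\mu(z).
\end{equation}

The Bessel heat kernel of the half-line is
\begin{equation} \label{W}
W_t(x,y)=(2t)^{-\nu-1}\exp\bigg(-\frac{x^2+y^2}{4t}\bigg)E\Big(\frac{xy}{2t}\Big),
\qquad E(z)=z^{-\nu}I_\nu(z),
\end{equation}
where $I_\nu$ is the modified Bessel function, see \cite[Appendix 1, Section 21]{BS}.
Identity \eqref{key} is immediate from \eqref{W}. We use the classical facts that $W_s(x,y)$
is a solution for each $y\ge 0$ and that
\begin{equation} \label{semiW}
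\int_0^\infty W_t(x,z)\,d\mu(z)=1, \qquad \int_0^\infty W_t(x,z)W_t(z,y)\,d\mu(z)=W_{2t}(x,y).
\end{equation}
The function $E$ is even, entire and positive on $\mathbb{R}$, and $E'/E=I_{\nu+1}/I_\nu$.
Moreover, for every fixed order $\alpha$ (see \cite[Section 7$\cdot$23]{Wat}),
\begin{equation} \label{asym}
I_\alpha(z)=\frac{e^z}{\sqrt{2\pi z}}\big(1+\mathcal{O}(1/z)\big), \qquad z\to\infty.
\end{equation}
Thus $E(z)\simeq(1+z)^{-\nu-1/2}e^z$ for $z\ge0$, which means that
\begin{equation} \label{West}
W_t(x,y)\simeq\big[t+xy\big]^{-\nu-1/2}\frac1{\sqrt t}\exp\bigg(-\frac{(x-y)^2}{4t}\bigg),
\qquad x,y\ge0,\quad t>0.
\end{equation}
Finally, differentiating \eqref{W} we find, with $z=a/(2s)$,
$$
s\,\partial_s\log W_s(a,1)=\frac{(1-a)^2}{4s}-(\nu+1)+z\bigg(1-\frac{E'(z)}{E(z)}\bigg).
$$
The last term is continuous in $z\ge 0$, and it is bounded in view of \eqref{asym}.
So there is a constant $N\ge1$ such that
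\begin{equation} \label{der}
\bigg|\partial_s\log W_s(a,1)-\frac{(1-a)^2}{4s^2}\bigg|\le\frac Ns, \qquad a\ge0,\quad s>0.
\end{equation}
We fix this $N$ and put $M=2\sqrt N$.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Everything will be deduced from the following comparison of the two kernels.

\begin{thm} \label{thm:comp}
Let $x,y\in[0,1]$ and $t>0$. Then
\begin{equation} \label{up}
0\le G_t(x,y)\lesssim\bigg[1\wedge\frac{(1-y)(2-x-y+t)}{t}\bigg]W_t(x,y).
\end{equation}
If $1-y\ge M\sqrt t$, then also
\begin{equation} \label{low}
G_t(x,y)\gtrsim\bigg[1\wedge\frac{(1-x)(1-y)}{t}\bigg]W_t(x,y).
\end{equation}
\end{thm}

Set $R_t(x,y)=W_t(x,y)-G_t(x,y)$. For fixed $y$, the function $R_s(x,y)$ is a solution with
boundary values $R_s(1,y)=W_s(y,1)$. The next lemma contains the minimum principle and the fact that
this solution has zero initial values. Both are standard, but we include proofs valid for all $\nu>-1$.

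\begin{lem} \label{lem:min}
\textup{(a)} Let $u$ be a solution and $w=u\wedge0$. If $u(1,s)\ge0$ for $0<s\le t$ and
$\|w(\cdot,s)\|\to0$ as $s\to0^+$, then $u(x,t)\ge0$ for $x\in[0,1]$.

\textup{(b)} If $0<y<1$, then $\|R_s(\cdot,y)\|\to0$ as $s\to0^+$.
\end{lem}

\begin{proof}
(a) For $0<s\le t$ the function $w(\cdot,s)$ is Lipschitz on $[0,1]$ and vanishes at $1$. By \eqref{parts},
$$
\frac{d}{ds}\|w\|^2=2\langle\partial_s u,w\rangle=-2\langle\partial_xu,\partial_xw\rangle
=-2\|\partial_xw\|^2\le0.
$$
Therefore $\|w(\cdot,t)\|=0$.

(b) Let $r_n(s)=\langle R_s(\cdot,y),\phi_n\rangle$. By \eqref{semiW} and \eqref{West},
$W_s(x,y)\,d\mu(x)$ are probability measures concentrating at $y$ as $s\to0^+$.
Since $\langle G_s(\cdot,y),\phi_n\rangle=e^{-s\lambda_n^2}\phi_n(y)$, this shows that $r_n(0^+)=0$.
Using \eqref{parts} twice we get $\langle Lf,\phi_n\rangle=\lambda_n^2\langle f-f(1),\phi_n\rangle$
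for smooth even $f$. For $f=R_s(\cdot,y)$ this becomes
$r_n'(s)+\lambda_n^2r_n(s)=\lambda_n^2W_s(y,1)\langle1,\phi_n\rangle$, so that
$$
r_n(s)=\langle1,\phi_n\rangle\int_0^s\lambda_n^2e^{-\lambda_n^2(s-\sigma)}W_\sigma(y,1)\,d\sigma.
$$
Parseval's identity now gives $\|R_s(\cdot,y)\|\le\|1\|\sup_{0<\sigma\le s}W_\sigma(y,1)$,
which tends to $0$ by \eqref{West}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
For continuous $f\ge0$ on $[0,1]$, the solution $u(x,s)=\langle G_s(x,\cdot),f\rangle$ vanishes at $x=1$
and tends to $f$ in norm as $s\to 0^+$. By Lemma \ref{lem:min}(a) it is nonnegative on $[0,1]$.
As $f$ is arbitrary, $G_t(x,y)\ge0$.

In proving the other two bounds we may assume, by continuity of the kernels in $(x,y,t)$, that $0<y<1$.
Fix such a $y$ and $t>0$. For $b\ge0$ define
$$
v_b(x,s)=W_{b+y^2s}(xy,1)=y^{-2\nu-2}\,W_{s+b/y^2}(x,1/y).
$$
The second expression, which comes from \eqref{W}, shows that $v_b$ is a positive solution.

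To prove \eqref{low}, take $b=(1-y^2)t$. Since $(1-y)^2\ge4Nt$, it follows from \eqref{der} that
$s\mapsto W_s(y,1)$ is nondecreasing on $(0,t]$. For $s$ in this interval $s\le b+y^2s\le t$, and so
$$
v_b(1,s)=W_{b+y^2s}(y,1)\ge W_s(y,1)=R_s(1,y).
$$
The negative part of $u=v_b-R$ is at most $|R|$, so Lemma \ref{lem:min} yields
$R_t(x,y)\le v_b(x,t)=W_t(xy,1)$. In view of \eqref{key}, this says that
\begin{equation} \label{expl}
G_t(x,y)\ge\bigg[1-\exp\bigg(-\frac{(1-x^2)(1-y^2)}{4t}\bigg)\bigg]W_t(x,y).
\end{equation}
Since $1-e^{-q}\simeq1\wedge q$ for $q\ge0$, we obtain \eqref{low}.

To prove \eqref{up}, take $b=0$. By \eqref{der}, $s\mapsto s^NW_s(y,1)$ is nondecreasing on
$(0,\infty)$, and so
$$
y^{2N}v_0(1,s)=y^{2N}W_{y^2s}(y,1)\le W_s(y,1)=R_s(1,y).
$$
Since $xy\le y<1$, \eqref{West} shows that $v_0(x,s)\to0$ as $s\to0^+$, uniformly in $x\in[0,1]$.
Thus Lemma~\ref{lem:min} applies to $u=R-y^{2N}v_0$ and yields $R_t(x,y)\ge y^{2N}W_{y^2t}(xy,1)$.
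Integrating \eqref{der} with $a=xy$ over $y^2t\le s\le t$, we get
$$
W_{y^2t}(xy,1)\ge y^{2N}\exp\bigg(-\frac{(1-y^2)(1-xy)^2}{4y^2t}\bigg)W_t(xy,1).
$$
Together with \eqref{key}, this gives $R_t(x,y)\ge e^{-Q}W_t(x,y)$, where
$$
Q=4N\log\frac1y+\frac{1-y^2}{4t}\bigg[1-x^2+\frac{(1-xy)^2}{y^2}\bigg].
$$
Hence $G_t(x,y)\le(1\wedge Q)W_t(x,y)$. If $y\ge1/2$, then $\log(1/y)\le2(1-y)$ and
$(1-xy)^2\le 1-xy\le2-x-y$, so $Q\lesssim(1-y)(2-x-y+t)/t$. If $y<1/2$, then the minimum in \eqref{up}
is at least $1/2$. In both cases \eqref{up} follows.
\end{proof}

We turn to Theorem \ref{thm:main}, first with $T$ equal to $t_0=(4M)^{-2}$.
By \eqref{West}, the estimate \eqref{short} is then equivalent to
\begin{equation} \label{goal}
G_t(x,y)\simeq\bigg[1\wedge\frac{(1-x)(1-y)}{t}\bigg]W_t(x,y), \qquad x,y\in[0,1],\quad 0<t\le t_0.
\end{equation}
Both kernels are symmetric, so we may assume that $x\le y$.

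\smallskip
\noindent\emph{Case 1: $1-x\ge M\sqrt t$.} The lower bound is \eqref{low} with $x$ and $y$ interchanged.
The upper bound follows from \eqref{up}, since $t\le M\sqrt t$ and therefore $2-x-y+t\le3(1-x)$.

\smallskip
\noindent\emph{Case 2: $1-x<M\sqrt t$.} Now $x,y\in[1-M\sqrt t,1]\subset[3/4,1]$, so
$W_t(x,y)\simeq W_{2t}(x,y)\simeq t^{-1/2}$ and \eqref{goal} amounts to
$G_t(x,y)\simeq(1-x)(1-y)t^{-3/2}$. Let $\xi$ stand for either $x$ or $y$.

For $z\in[0,1]$ we have $2-z-\xi+t\lesssim|z-\xi|+\sqrt t$. Hence, by \eqref{up} and \eqref{West},
$$
0\le G_{t/2}(z,\xi)\lesssim\frac{1-\xi}{\sqrt t}\bigg(1+\frac{|z-\xi|}{\sqrt t}\bigg)W_{t/2}(z,\xi)
\lesssim\frac{1-\xi}{\sqrt t}\,W_t(z,\xi).
$$
For $z$ in the interval $[1-2M\sqrt t,1-M\sqrt t]\subset[1/2,1]$, whose $\mu$-measure is comparable
with $\sqrt t$, the bounds \eqref{low} and \eqref{West} give
$$
G_{t/2}(\xi,z)\gtrsim\frac{1-\xi}{\sqrt t}\,W_{t/2}(\xi,z)\simeq\frac{1-\xi}{t}.
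$$
Inserting these two estimates in \eqref{semi} and using \eqref{semiW}, we arrive at
$$
\frac{(1-x)(1-y)}{t^2}\,\sqrt t\lesssim G_t(x,y)\lesssim\frac{(1-x)(1-y)}{t}\,W_{2t}(x,y).
$$
This proves \eqref{goal}.

\smallskip
At $t=t_0$, \eqref{goal} and \eqref{ground} say that $G_{t_0}(z,y)\simeq\phi_1(z)\phi_1(y)$.
Since the kernel is nonnegative, \eqref{semi} gives for $t>t_0$
$$
G_t(x,y)\simeq\phi_1(y)\int_0^1G_{t-t_0}(x,z)\phi_1(z)\,d\mu(z)
=e^{-(t-t_0)\lambda_1^2}\phi_1(x)\phi_1(y).
$$
Thus \eqref{long} holds for $t\ge t_0$.

Finally, let $T>0$ be arbitrary. For $t$ between $t_0$ and $T$, the right-hand sides of \eqref{short} and
\eqref{long} are both comparable with $(1-x)(1-y)$, with constants depending on $\nu$ and $T$.
So the threshold $t_0$ may be replaced by $T$, and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
The ratio $R_t(x,y)/W_t(x,y)$ is the probability that the Bessel bridge of index $\nu$ from $x$ to $y$,
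of duration $2t$, reaches the level $1$. By \eqref{expl} and symmetry, this probability is at most
$\exp(-(1-x^2)(1-y^2)/(4t))$, with no multiplicative constant, whenever $x,y\in[0,1]$ and
$x\wedge y\le1-M\sqrt t$.
\end{rem}

\end{document}
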